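\documentclass[prl,twocolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\Gfs}{\Gamma_{\rm fs}}
\newcommand{\Wfs}{W_{\rm fs}}
\allowdisplaybreaks

\begin{document}
\title{Optimal suppression of recoil heating in coherent-scattering levitated optomechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recoil heating rate of a levitated nanoparticle can be computed for any given photonic structure, but the lowest rate achievable with limited space and lossy materials has remained unknown. Here we find this minimum over all passive structures that fit in a given region and have a given material loss, and construct a structure that attains it for transverse or librational motion. Far from the particle, the solid-angle law recently observed in microcavity simulations turns out to be an asymptotically sharp limit for every mirror shape and coating. Close to the particle it can be beaten by any factor. Two lossless dipole antennas at the nodes of a standing-wave trap lower the rate 73-fold, and longer rows send it to zero while the coupling to a cavity mode stays finite. In a running-wave tweezer, we obtain center-of-mass and librational rates that both fall exponentially with the number of antennas. The antennas lie on straight lines and are not driven by the trapping light. All results are analytical.
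\end{abstract}

\maketitle

Optically levitated nanoparticles have been cooled to their motional ground state by coherent scattering of tweezer light into a cavity~\cite{Delic2020}. The same light is also scattered into unobserved modes, where it leaves a record of the particle's position~\cite{Tebbenjohanns2019}. The resulting recoil heating~\cite{Jain2016} limits the time available for quantum protocols. Proposals to reduce it either act on the illumination~\cite{CGB2023,Marot2026} or change the electromagnetic (EM) environment.

For the second route, Lednev \textit{et al.}~\cite{Lednev2026} showed how to extract the recoil heating rate from the Green's tensor of an arbitrary structure. In their simulated microcavities, the suppression approximately follows a geometric law: only the information radiated past the mirrors still heats the particle. Strong suppression then requires surrounding the particle. Accordingly, the linearized rate vanishes for an ideal hemispherical mirror~\cite{Weiser2024,Gajewski2024}, with about $10^{-2}$ of the free-space rate estimated to remain for a real metal~\cite{Gajewski2024}, and for axial motion in an ideal terminated waveguide~\cite{Hupfl2026}. A reduction to about $10^{-2}$ has also been predicted when a cavity field cancels most of the intensity at the particle~\cite{CGB2026}. Each of these results concerns one chosen geometry, and the general trapping--decoherence bounds of Ref.~\cite{Hupfl2026} constrain the linearized rate in free space. They leave open which structure is best, and whether a large solid angle is needed at a given local intensity.

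In this Letter, we answer both questions. We minimize the recoil heating rate over all structures with a given footprint and loss, prove that the geometric law is the optimum for distant structures, and give explicit nearby structures that beat it by an unbounded factor. Our method adapts two ideas from antenna theory and photonics. The first is that power conservation bounds the response of lossy media~\cite{Miller2016,Gustafsson2020}, including the suppression of the local density of states~\cite{Strekha2023}. The second is that a real current can be made self-consistent by reactive loading~\cite{Harrington1972}, which can make such bounds tight~\cite{Gustafsson2020,Gustafsson2024}.

We work in the linearized point-dipole model of Ref.~\cite{Lednev2026}. A particle of polarizability $\alpha$ rests at the origin in a field $\re[\bm{\mathcal E}(\vc r)e^{-i\omega_0t}]$. A mechanical mode with frequency $\Omega$ and quadrature $\hat q=\hat b+\hat b^\dagger$ couples linearly to the EM continuum, with spectral density
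\begin{equation}\label{eq:J}
J(\omega)=\frac{W}{4\pi\hbar\varepsilon_0},\quad
W=k^2\!\!\int\! d^3r\,d^3r'\,\vc s^*\!\cdot\im\bm{\mathcal G}\cdot\vc s .
\end{equation}
Here $k=\omega/c=2\pi/\lambda$ and $\bm{\mathcal G}(\vc r,\vc r',\omega)$ is the Green's tensor. For motion along axis $i$ with zero-point amplitude $r_0$, the source is $\vc s=\alpha r_0\,\partial_{r_i'}[\bm{\mathcal E}(\vc r')\delta(\vc r-\vc r')]_{\vc r'=0}$. For a libration it is a point dipole perpendicular to the tweezer polarization. If $J$ consists of a Lorentzian line on a flat background $\Gamma/2\pi$, the dynamics obeys~\cite{Lednev2026,Garraway1997}
\begin{multline}\label{eq:ME}
\dot{\hat\rho}=-i\big[(\omega_c-\omega_0)\hat c^\dagger\hat c+\Omega\hat b^\dagger\hat b+g(\hat c+\hat c^\dagger)\hat q,\hat\rho\big]\\
+\kappa\mathcal L_{\hat c}[\hat\rho]-\frac{\Gamma}{2}[\hat q,[\hat q,\hat\rho]],
\end{multline}
where $\mathcal L_{\hat c}$ is the Lindblad dissipator of the cavity mode and $\Gamma$ is the recoil heating rate. Our lower bounds apply to $2\pi J(\omega)$ at each frequency, and hence to $\Gamma$. As in Ref.~\cite{Lednev2026}, the free-space rate $\Gfs$ is evaluated for the same source $\vc s$. A reduction of the local intensity~\cite{CGB2026} is therefore a separate gain, not counted here.

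We allow any local, reciprocal, nonmagnetic susceptibility tensor $\chi(\vc r)$ that vanishes outside a bounded region $D$, at nonzero distance from the particle, and satisfies
\begin{equation}\label{eq:class}
\im\chi\geq\chi^\dagger\chi/\zeta .
\end{equation}
This includes every arrangement of vacuum and isotropic materials with figure of merit $|\chi|^2/\im\chi\le\zeta$~\cite{Miller2016}. A polarization $\vc P$ (in units with $\vc P=\chi\vc E$) has a far-field amplitude $A\vc P$, and a transverse angular spectrum $\bm\phi$ defines a free-space beam $\vc E_\phi$, through
\begin{align}
(A\vc P)(\vc n)&=\Pi\int d^3r\,e^{-ik\vc n\cdot\vc r}\,\vc P(\vc r),\\
\vc E_\phi(\vc r)&=\int\frac{d^2n}{4\pi}\,e^{ik\vc n\cdot\vc r}\bm\phi(\vc n)=(A^\dagger\bm\phi)(\vc r).
\end{align}
Here $\Pi$ projects perpendicular to the unit vector $\vc n$, and inner products on the sphere use the measure $d^2n/4\pi$. With $\bm\psi=A\vc s$, the function $|\bm\psi|^2$ is the information radiation pattern~\cite{Tebbenjohanns2019}.

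Our first result is that every such structure has $\Gamma\ge\Gamma_{\min}$, where
\begin{equation}\label{eq:min}
\frac{\Gamma_{\min}}{\Gfs}=\frac{\langle\bm\psi,(1+K)^{-1}\bm\psi\rangle}{\|\bm\psi\|^2},\quad
K=\frac{\zeta k^3}{4\pi}A\,1_DA^\dagger ,
\end{equation}
and $1_D$ is the indicator function of $D$. \emph{The value $\Gamma_{\min}$ is attained whenever $\vc s$ is real up to a global phase.} This condition holds for both modes studied in Ref.~\cite{Lednev2026}, the $y$ motion and the libration in an $x$-polarized tweezer. The proof and the optimal $\chi(\vc r)$ are given in the End Matter. A nonconvex search over structures is thus replaced by one linear equation that involves only free-space plane waves. The Cauchy--Schwarz inequality turns Eq.~\eqref{eq:min} into
\begin{equation}\label{eq:dual}
\frac{\Gamma_{\min}}{\Gfs}=\max_{\bm\phi}
\frac{|\langle\bm\phi,\bm\psi\rangle|^2/\|\bm\psi\|^2}{\|\bm\phi\|^2+\frac{\zeta k^3}{4\pi}\int_D|\vc E_\phi|^2}.
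\end{equation}
Physically, a beam that reaches the particle and avoids $D$ delivers its vacuum fluctuations whatever $D$ contains.

We first apply this to cavities. Let $D$ lie at distances $r\ge d$, inside the double cone of half-angle $\theta_m$ around the $y$ axis. Let $F(\theta_m)$ be the fraction of $|\bm\psi|^2$ outside that cone. The geometric law of Ref.~\cite{Lednev2026} is $\Gamma/\Gfs\approx F(\theta_m)$, with $F=\cos^3\theta_m\,(3\cos2\theta_m+13)/16$ for the $y$ motion. If $D$ is the pair of caps $d<r<d+\ell$, with $\ell$ a multiple of $\lambda/2$, we find (see End Matter)
\begin{equation}\label{eq:far}
\lim_{d\to\infty}\frac{\Gamma_{\min}}{\Gfs}=F(\theta_m)+\frac{1-F(\theta_m)}{1+\zeta k\ell/2}.
\end{equation}
The geometric law is therefore the exact optimum for distant mirrors, up to an absorption term. We also obtain a bound at finite distance. For any $D$ of volume $V$ in this part of the cone, and any $0<\delta<\pi/2-\theta_m$,
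\begin{equation}\label{eq:finite}
\frac{\Gamma}{\Gfs}\ge
\frac{\big[\sqrt{F(\theta_m+\delta)}-3/(kd)\big]^2}
{1+\frac{\zeta k^3V}{2\pi}(kd)^4e^{-kd\sin^2\!\delta/2}},
\end{equation}
provided the bracket is positive. Beating the geometric law by a fixed margin thus requires $\zeta k^3V$ to grow exponentially with $kd$. As an example, take $\lambda=1550$~nm, $d=5$~mm, $\theta_m=20^\circ$, $V\le1$~cm$^3$, and $\zeta\le10^{12}$. With $\delta=6^\circ$, no coating, metasurface, or photonic crystal can bring the $y$ motion below $0.67\,\Gfs$, whereas the geometric law gives $0.79\,\Gfs$.

The opposite order of limits gives a different answer: for any fixed $D$ with nonempty interior, $\Gamma_{\min}\to0$ as $\zeta\to\infty$ (see End Matter). To exploit this at moderate loss, we bring small resonant antennas close to the particle. Their optical cross section, of order $\lambda^2$, is unrelated to the angle they subtend. An electric antenna responds along one axis with polarizability
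\begin{equation}\label{eq:pol}
\alpha_j=\frac{6\pi\varepsilon_0/k^3}{X_j-i(1+\eta)} .
\end{equation}
The design parameter $X_j$ is its detuning in units of half the radiative linewidth, and $\eta$ is its ratio of absorbed to scattered power. The minimum over all $X_j$ is again attained explicitly, see Eq.~\eqref{eq:design}. The mechanism is related to subradiance in atomic arrays~\cite{Asenjo2017,Patti2021}. The additional difficulty here is that a resonant object inside the focus would normally distort the trap and absorb its light.

As a case study that avoids this, consider the $y$ motion in the standing wave $\bm{\mathcal E}=E_0\cos(ky)\,\vc e_x$, with $k=\omega_0/c$. We place $2N$ antennas, oriented along $x$, on the $y$ axis at
\begin{equation}\label{eq:nodes}
y=\pm(2j-1)\lambda/4,\qquad j=1,\dots,N .
\end{equation}
These points are nodes, so the trap does not drive the antennas. The row fits in an arbitrarily narrow cone, for which the geometric law predicts no suppression. Nevertheless, a single optimally detuned pair gives
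\begin{equation}\label{eq:pair}
\frac{\Gamma}{\Gfs}=1-\frac{720\,(\pi^2-6)^2}{\pi^8\,[1+\eta+3/(2\pi^2)]}.
\end{equation}
For $\eta=0$ this equals $0.0137\approx1/73$ and is reached at $X\approx0.93$. Mirrors obeying the geometric law would need $\theta_m=74^\circ$ to do the same. For $\eta=0.05$ the suppression is still 18-fold. For any $N$, the optimal row satisfies
\begin{equation}\label{eq:row}
\frac{\Gamma}{\Gfs}\le\frac{5}{2\pi^4N^3}+\frac{5\eta}{6}.
\end{equation}
Six lossless antennas thus give $\Gamma<10^{-3}\Gfs$. At $\eta=0$, Eq.~\eqref{eq:row} is asymptotically an equality, and the remaining information is beamed along the axis: the fraction emitted into any fixed double cone tends to one as $N\to\infty$. The design needs no fine tuning that worsens with length. Errors of at most $\xi$ in all the $X_j$ raise $\Gamma/\Gfs$ by at most $16\xi^2/9$, for every $N$.

Coherent scattering also requires a coupling to a cavity mode. This survives because the antennas cancel the far field of $\vc s$ while remaining polarized. Let a narrow resonator, with its own loss channel of rate $\kappa_0$, couple to the antennas through real amplitudes $\vc v$, as in antenna--cavity hybrids~\cite{Doeleman2016}. We take $\vc v$ antisymmetric and supported on the innermost pair, and treat the broad antenna response as constant over the resonator line and the motional sidebands. Then $J$ is exactly a Lorentzian on a flat background, with no interference term. Equation~\eqref{eq:ME} follows without a fit, with the \emph{same} $\Gamma$ as above and, for $\eta=0$,
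\begin{equation}\label{eq:rates}
\lim_{N\to\infty}g^2=\frac{40}{\pi^4}|\vc v|^2\Gfs,\qquad
\kappa\le\kappa_0+\frac83|\vc v|^2 .
\end{equation}
The quantum cooperativity $4g^2/(\kappa\Gamma)$ therefore grows at least as $N^3$.

Finally, a standing wave is not required. Take the tweezer configuration of Ref.~\cite{Lednev2026}, a beam along $z$ polarized along $x$, and assume only its mirror symmetries in the planes $x=0$ and $y=0$. These force $\mathcal E_y$ and the magnetic field component along $z$ to vanish on the $x$ axis, and $\mathcal E_z$ to vanish on the $y$ axis. At $x=j\lambda/4$, with $0<|j|\le N$, we place an electric antenna along $y$ and a magnetic one (a small loop) along $z$. At $y=j\lambda/4$ we place electric antennas along $z$. None of them is driven by the tweezer. For lossless antennas, one choice of detunings gives simultaneously (see End Matter)
\begin{equation}\label{eq:exp}
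\frac{\Gamma_y}{\Gamma_{y,\rm fs}}\le\frac{28N}{4^N},\qquad
\frac{\Gamma_{\rm lib}}{\Gamma_{\rm lib,fs}}\le\frac{4N}{4^N},
\end{equation}
for the $y$ motion and for the libration whose source dipole points along $z$. Rows extending to $2.5\lambda$ from the particle ($N=10$) reduce these two ratios below $3\times10^{-4}$ and $4\times10^{-5}$. Exponential inhibition of emission is familiar from band-gap structures that enclose the emitter~\cite{Strekha2023}. Here it is obtained with two lines of scatterers that the trapping beam does not see.

In conclusion, we have found the lowest recoil heating rate available in a given region with a given loss. The solid angle sets the limit for distant structures and does not limit nearby ones. The results have the following scope. The optimal medium uses an unrestricted anisotropic reactive response, so for one fixed material Eq.~\eqref{eq:min} is only a lower bound. The same is true for complex sources, such as axial motion in a running wave. The antenna designs assume fixed point scatterers without supports and optimize only the stated modes. As in Ref.~\cite{Lednev2026}, we omit terms beyond the Lamb--Dicke expansion and the trap shift caused by the particle's own scattered light, of relative order $\alpha k^3/\varepsilon_0$ at fixed $N$. Surface forces and surface noise are separate effects that an implementation at subwavelength distance would have to control.

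\clearpage
\section{End Matter}

\subsection{Minimum rate and optimal structure}

Let $G$ be $k^2$ times the free-space Green's operator and let $\nu=k^3/4\pi$. The plane-wave expansion of the Green's tensor gives $\im G=\nu A^\dagger A$. The source induces a polarization $\vc P=\chi\vc E$, where $\vc E=G(\vc s+\vc P)$. The quantity $\im\int(\vc s+\vc P)^*\cdot\vc E$ equals $\nu\|\bm\psi+A\vc P\|^2$. It also equals $W-\int_D\vc E^*\cdot\im\chi\,\vc E$. By Eq.~\eqref{eq:class},
\begin{equation}\label{eq:Q}
W\ge Q[\vc P]\equiv\nu\|\bm\psi+A\vc P\|^2+\frac1\zeta\int_D|\vc P|^2 ,
\end{equation}
with equality if Eq.~\eqref{eq:class} is an equality. The functional $Q$ is strictly convex and coercive on $L^2(D)$. Its unique minimizer obeys
\begin{equation}\label{eq:stat}
\vc P=-\zeta\nu\,\vc E_\phi\ \text{ in }D,\qquad \bm\phi=\bm\psi+A\vc P .
\end{equation}
Hence $\bm\phi=(1+K)^{-1}\bm\psi$ and $\min Q=\nu\langle\bm\phi,(1+K)\bm\phi\rangle$. Dividing by $\Wfs=\nu\|\bm\psi\|^2$ proves the bound~\eqref{eq:min}.

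Now let $\vc s$ be real. Then $Q[\vc P^*]=Q[\vc P]$, so the minimizer is real. By Eq.~\eqref{eq:stat}, the field $\vc E=G(\vc s+\vc P)$ satisfies $\im\vc E=\nu\vc E_\phi=-\vc P/\zeta$ in $D$. With $\vc E_1=\re\vc E$, define the real symmetric tensor
\begin{equation}
X=\frac{\vc E_1\vc P^T+\vc P\vc E_1^T}{|\vc P|^2}-\frac{(\vc E_1\cdot\vc P)\,\vc P\vc P^T}{|\vc P|^4}.
\end{equation}
Set $\chi=(X-i/\zeta)^{-1}$ where $\vc P\neq0$, and $\chi=0$ elsewhere. This medium is reciprocal and satisfies Eq.~\eqref{eq:class} with equality. Since $X\vc P=\vc E_1$, we have $\vc P=\chi\vc E$, so the minimizer solves the scattering problem. It is the only solution, because Eq.~\eqref{eq:Q} with $\vc s=0$ forces $\vc P=0$. Thus $W=\min Q$.

If $D$ has nonempty interior, $K\bm\phi=0$ implies that the analytic field $\vc E_\phi$ vanishes on an open set, so $\bm\phi=0$. The positive compact operator $K/\zeta$ therefore has no zero eigenvalue. Expanding $\bm\psi$ in its eigenvectors gives $\Gamma_{\min}\to0$ as $\zeta\to\infty$.

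\subsection{Distant structures}

Set $\|\bm\psi\|=1$, let $C$ be the set of directions in the double cone, and let $\beta=\zeta k\ell/2$. For smooth $\bm\phi$, stationary phase gives $\vc E_\phi=\vc E^\infty_\phi+O(r^{-2})$ uniformly in the direction $\vc m$, where
\begin{equation}
\vc E^\infty_\phi(r\vc m)=\frac{e^{ikr}\bm\phi(\vc m)-e^{-ikr}\bm\phi(-\vc m)}{2ikr}.
\end{equation}
Terms proportional to $e^{\pm2ikr}$ integrate to zero across the caps. Therefore $\int_D|\vc E_\phi|^2\to(2\pi\ell/k^2)\|1_C\bm\phi\|^2$. Since smooth functions are dense, Eq.~\eqref{eq:dual} gives
\begin{equation*}
\liminf_{d\to\infty}\frac{\Gamma_{\min}}{\Gfs}\ge\langle\bm\psi,(1+\beta1_C)^{-1}\bm\psi\rangle=F+\frac{1-F}{1+\beta}.
\end{equation*}
Conversely, take a smooth transverse $\bm\sigma$ supported in $C$ and the trial polarization $\vc P=-(k^2/2\pi\ell)\,1_D\vc E^\infty_\sigma$. The same stationary-phase formula gives $A\vc P=-\bm\sigma+O(1/d)$, so $Q/\nu\to\|\bm\psi-\bm\sigma\|^2+\|\bm\sigma\|^2/\beta$. The infimum over $\bm\sigma$ is again $F+(1-F)/(1+\beta)$, which proves Eq.~\eqref{eq:far}.

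To prove Eq.~\eqref{eq:finite}, we superpose complex-source beams~\cite{Deschamps1971} that miss the cone. Let $U$ be the set of directions more than $\theta_m+\delta$ away from $\pm\vc e_y$. Write $F=F(\theta_m+\delta)$ and $b=kd$; positivity of the bracket implies $b>3$. Define $\vc B=\bm\psi\times\vc n$, the normalized kernel $h(t)=be^{bt}/\sinh b$, and
\begin{equation}
\bm\phi(\vc n)=\vc n\times\int_U\frac{d^2m}{4\pi}\,h(\vc n\cdot\vc m)\,\vc B(\vc m).
\end{equation}
We bound the three terms in Eq.~\eqref{eq:dual}.

(i) Convolution with $h$ is a contraction and $|\vc B|=|\bm\psi|$, so $\|\bm\phi\|^2\le F$.

(ii) The components of $\vc B$ are polynomials in $\vc n$ of degree at most two. Convolution multiplies a spherical harmonic of degree $l$ by the $h$-average of the Legendre polynomial $P_l(t)$. For $l\le2$ we have $0\le1-P_l(t)\le3(1-t)$, and the average of $1-t$ is $1-\coth b+1/b\le1/b$. Thus $\|h*\vc B-\vc B\|\le3/b$, and
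\begin{equation*}
|\langle\bm\phi,\bm\psi\rangle|=|\langle1_U\vc B,h*\vc B\rangle|\ge F-3\sqrt F/b .
\end{equation*}

(iii) With $\vc z=k\vc r-ib\vc m$, $w^2=\vc z\cdot\vc z$, and $j_1$ the spherical Bessel function,
\begin{equation*}
\vc E_\phi(\vc r)=\frac{ib}{\sinh b}\int_U\frac{d^2m}{4\pi}\,\frac{j_1(w)}{w}\,\vc z\times\vc B(\vc m).
\end{equation*}
Write $w=w_1+iw_2$. The integral representations of $j_1$ give $|j_1(w)|\le e^{|w_2|}/2$ and $|j_1(w)/w|\le e^{|w_2|}/3$. Since $|\vc z|^2\le|w|^2+2b^2$, it follows that $|\vc z||j_1(w)/w|\le(1+b)e^{|w_2|}/2$. Let $\gamma$ be the angle between $\vc r\in D$ and $\vc m\in U$, so that $\sin\gamma\ge\sin\delta$. The real and imaginary parts of $w^2$ yield
\begin{equation*}
(k^2r^2+w_2^2)(b^2-w_2^2)=b^2k^2r^2\sin^2\gamma .
\end{equation*}
Hence $|w_2|\le b\le kr$, so $b^2-w_2^2\ge b^2\sin^2\!\delta/2$ and $b-|w_2|\ge b\sin^2\!\delta/4$. Using $\int_U|\vc B|\,d^2m/4\pi\le\sqrt F$ and $b(1+b)/(1-e^{-2b})\le\sqrt2\,b^2$, we obtain
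\begin{equation*}
|\vc E_\phi|^2\le2b^4Fe^{-b\sin^2\!\delta/2}\quad\text{in }D .
\end{equation*}
Inserting (i)--(iii) into Eq.~\eqref{eq:dual} gives Eq.~\eqref{eq:finite}.

\subsection{Coupled antennas}

We now measure $G$ and $W$ in units of $k^3/6\pi$ and take $\vc s$ real. Antenna $j$ carries a polarization $p_j\vc w_j$. The real pattern $\vc w_j$ is $\vc e\,\delta(\vc r-\vc r_j)$ for an electric antenna along $\vc e$, and $k^{-1}\nabla\times[\vc e\,\delta(\vc r-\vc r_j)]$ for a magnetic one. Define $f_j=\int\vc w_j\cdot G\vc s$ and $M_{jl}+iR_{jl}=\int\vc w_j\cdot G\vc w_l$. The real self-interaction is absorbed into $X_j$, so that $M_{jj}=0$ and $R_{jj}=1$. The coupled-dipole equations are
\begin{equation}\label{eq:cd}
Z\vc p=\vc f,\qquad Z=\mathrm{diag}(X_j)-M-i(R+\eta).
\end{equation}
Up to a factor $3/2$, $R$ is the Gram matrix of the linearly independent functions $A\vc w_j$. It is thus positive definite, and $Z$ is invertible. Reciprocity gives $W=\Wfs+\im(\vc f^T\vc p)$. Using $\im(\vc p^\dagger\vc f)=-\vc p^\dagger(R+\eta)\vc p$, this becomes
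\begin{align}
W&=\Wfs+2\re\vc p\cdot\im\vc f+\vc p^\dagger(R+\eta)\vc p\nonumber\\
&=\tfrac32\Big\|\bm\psi+\sum_jp_jA\vc w_j\Big\|^2+\eta|\vc p|^2 .\label{eq:Wp}
\end{align}
The minimizer $\bar{\vc p}$ over all complex vectors is real. It is realized by the detunings in
\begin{equation}\label{eq:design}
\bar{\vc p}=-(R+\eta)^{-1}\im\vc f,\quad
X_j=\frac{(\re\vc f+M\bar{\vc p})_j}{\bar p_j},
\end{equation}
since these are the imaginary and real parts of Eq.~\eqref{eq:cd}. Any antenna with $\bar p_j=0$ is left out. Consequently, \emph{any} trial vector inserted in Eq.~\eqref{eq:Wp} bounds the rate of this passive design from above.

\subsection{Antennas at the nodes of the trap}

For the $y$ motion we normalize $\vc s$ so that $\bm\psi=-in_y\Pi\vc e_x$, which gives $\Wfs=2/5$. By symmetry the optimal amplitudes are $\mp c_j/2$ at the points~\eqref{eq:nodes}. Let $u=n_y$ and $\sigma_j(u)=\sin[(2j-1)\pi u/2]$. Integrating Eq.~\eqref{eq:Wp} over the azimuth gives
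\begin{multline}\label{eq:lsq}
\frac{\Gamma}{\Gfs}=\min_{c_j}\Big\{\frac{15}{16}\int_{-1}^1\!du\,(1+u^2)\Big(u-\sum_{j=1}^Nc_j\sigma_j\Big)^2\\
+\frac{5\eta}{4}\sum_{j=1}^Nc_j^2\Big\}.
\end{multline}
The $\sigma_j$ form an orthonormal basis of the odd functions on $[-1,1]$. The coefficients of $u$ are $c_j^0=8(-1)^{j-1}/[\pi(2j-1)]^2$, with $\sum_j(c_j^0)^2=2/3$. The remainder $\varrho_N=\sum_{j>N}c_j^0\sigma_j$ obeys, by convexity,
\begin{equation}\label{eq:tail}
\int\varrho_N^2\le\frac{64}{\pi^4}\int_{N+1/2}^\infty\frac{dx}{(2x-1)^4}=\frac{4}{3\pi^4N^3},
\end{equation}
and the ratio of the two sides tends to one. The trial values $c_j=c_j^0$ and $1+u^2\le2$ give Eq.~\eqref{eq:row}.

For the asymptotics, set $\eta=0$. Partial sums of $(-1)^{j-1}\sigma_j(u)$ are bounded by $1/\cos(\pi u/2)$. Summation by parts then gives $\varrho_N=O(N^{-2})$ on $|u|\le u_0<1$. All but a fraction $O(1/N)$ of $\int\varrho_N^2$ therefore lies in $|u|>u_0$, for every such $u_0$. The optimal remainder $\bar\varrho=u-\sum_jc_j\sigma_j$ satisfies $\int\varrho_N\bar\varrho=\int\varrho_N^2$, so
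\begin{equation*}
\int(1+u^2)\bar\varrho^2\ge\frac{(\int\varrho_N^2)^2}{\int\varrho_N^2/(1+u^2)}=[2-o(1)]\int\varrho_N^2 .
\end{equation*}
This proves that Eq.~\eqref{eq:row} is asymptotically exact. By orthogonality of the least-squares remainder, $\int(1+u^2)(\bar\varrho-\varrho_N)^2=o(N^{-3})$. Hence the emitted pattern also concentrates at $u=\pm1$, and $c_1\to8/\pi^2$.

For $N=1$ we use the transverse dipole coupling at distance $x/k$, namely $G_\perp(x)=\frac32e^{ix}(x^{-1}+ix^{-2}-x^{-3})$. The antenna at $y=\lambda/4$ is driven by
\begin{equation*}
f_1=-G_\perp'(\pi/2)=\frac3\pi-\frac{36}{\pi^3}+i\,\frac{12(\pi^2-6)}{\pi^4}.
\end{equation*}
On antisymmetric vectors, $R=1-\im G_\perp(\pi)=1+3/(2\pi^2)$. Thus $W=2/5-2(\im f_1)^2/(R+\eta)$, which is Eq.~\eqref{eq:pair}. At $\eta=0$ we get $\bar p_1\approx-0.414$ and $X=\re f_1/\bar p_1-\re G_\perp(\pi)\approx0.927$.

For the tolerance, note that $R_{jl}=\frac38\int_{-1}^1du\,(1+u^2)e^{ik(y_j-y_l)u}$. All separations are multiples of $\lambda/2$, so the exponentials $e^{iky_ju}$ are orthogonal on $[-1,1]$. Therefore $R\ge3/4$ and $\|Z^{-1}\|\le4/3$. A detuning error $\delta X$ changes the amplitudes by $\delta\vc p$, where $(Z+\delta X)\delta\vc p=-\delta X\bar{\vc p}$. Since $\bar{\vc p}$ minimizes Eq.~\eqref{eq:Wp}, the increase of $W$ is exactly
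\begin{equation*}
\delta W=\delta\vc p^\dagger(R+\eta)\delta\vc p=\im(\delta\vc p^\dagger\delta X\bar{\vc p})\le\xi|\delta\vc p||\bar{\vc p}| .
\end{equation*}
Here $|\delta\vc p|^2\le\frac43\delta W$ and $|\bar{\vc p}|^2\le\frac43\bar{\vc p}^T(R+\eta)\bar{\vc p}\le\frac43\Wfs$. It follows that $\delta W\le\frac{16}{9}\xi^2\Wfs$.

\subsection{Coupling to a resonator}

A resonator with amplitude $a$ and bare frequency $\omega_a$, coupled to the antennas, turns Eq.~\eqref{eq:cd} into
\begin{equation*}
Z\vc p=\vc f+\vc va,\qquad(\omega_a-\omega-i\kappa_0/2)\,a=\vc v^T\vc p .
\end{equation*}
Hence $\vc p=\bar{\vc p}+Z^{-1}\vc va$. Since $Z$ is symmetric, $\vc f^TZ^{-1}\vc v=\vc v\cdot\bar{\vc p}$, and
\begin{equation}
W(\omega)=W(\bar{\vc p})+\im\frac{(\vc v\cdot\bar{\vc p})^2}{\omega_c-\omega-i\kappa/2},
\end{equation}
where $\omega_c-i\kappa/2=\omega_a-i\kappa_0/2-\vc v^TZ^{-1}\vc v$. The numerator is real because $\bar{\vc p}$ is real, so the line has no Fano asymmetry. We compare $2\pi J=\Gfs W/\Wfs$ with the spectral density of Eq.~\eqref{eq:ME}, $2\pi J=\Gamma+2g^2\im(\omega_c-\omega-i\kappa/2)^{-1}$. The background is unchanged, and
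\begin{equation*}
g^2=\tfrac54\Gfs(\vc v\cdot\bar{\vc p})^2=\tfrac58c_1^2|\vc v|^2\Gfs .
\end{equation*}
Equation~\eqref{eq:rates} follows from $c_1\to8/\pi^2$ and $\|Z^{-1}\|\le4/3$.

\subsection{Running-wave tweezer and libration}

Under $z\to-z$, the source of the $y$ motion and the antennas on the $x$ axis are even. The librational source and the antennas on the $y$ axis are odd. The two sets do not couple, so Eq.~\eqref{eq:design} applies to each separately. It remains to find good trial vectors. Define $t_j=(-1)^j\binom{2N}{N+j}/\binom{2N}{N}$, so that $t_0=1$, and
\begin{equation}
T(u)=\sum_{j=-N}^Nt_je^{-ij\pi u/2}=\frac{4^N\sin^{2N}(\pi u/4)}{\binom{2N}{N}} .
\end{equation}
On $|u|\le1$ we have $|T|\le\tau\equiv2^N/\binom{2N}{N}$. The inequality $\binom{2N}{N}\ge4^N/(2\sqrt N)$ gives $\tau^2\le4N/4^N$.

For the libration, $\bm\psi=\Pi\vc e_z$. The amplitudes $t_j$ at $y=j\lambda/4$ change it into $T(n_y)\Pi\vc e_z$. The normalized rate is therefore at most $\tau^2$.

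For the $y$ motion, the mirror symmetries give $\bm{\mathcal E}(0)\parallel\vc e_x$ and $\partial_y\bm{\mathcal E}(0)=0$, so that
\begin{equation*}
\bm\psi=-in_y\Pi\vc e_x=-i\,(\vc n\times\vc e_z+n_x\Pi\vc e_y).
\end{equation*}
At $x=j\lambda/4$, the magnetic antenna radiates $i\,\vc n\times\vc e_z\,e^{-ij\pi n_x/2}$ and the electric one radiates $\Pi\vc e_y\,e^{-ij\pi n_x/2}$. We give them the amplitudes $-t_j$ and $2t_j/(\pi j)$, respectively. The total far field is then
\begin{equation*}
-i\Big[T(n_x)\,\vc n\times\vc e_z+\Pi\vc e_y\int_0^{n_x}\!du\,T(u)\Big].
\end{equation*}
Its norm is at most $\tau(\|\vc n\times\vc e_z\|+\|n_x\Pi\vc e_y\|)=\tau(\sqrt{2/3}+\sqrt{4/15})$. Since $\|\bm\psi\|^2=4/15$, the normalized rate is at most $(1+\sqrt{5/2})^2\tau^2<7\tau^2$. This proves Eq.~\eqref{eq:exp}.

\end{document}
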